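\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Valuations on convex sets, Hardy inequalities, and the isoperimetric problem in isotropic spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\FF{\mathbb{F}}
\def\eps{\varepsilon}
\def\vol{\operatorname{vol}}
\def\diam{\operatorname{diam}}
\def\qed{ Q.E.D. }
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle
\begin{abstract}
Let $G$ be a compact group acting transitively on the unit sphere of
$\RR^N$, for instance $Sp(n)$, $Sp(n)Sp(1)$ or $Spin(9)$. We show
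that for every real subspace $E$ of dimension $0<k<N$ the mean volume
of the projections of a convex body onto the subspaces $gE$ is
minimized, at given volume, exactly by balls. In fact no group is
needed: balls minimize a valuation with a positive Crofton measure as
soon as they are critical points of it. This follows from a stronger
inequality of Blaschke-Santal\'o type. The main tool is a sharp
Saint-Venant inequality for Sobolev norms of arbitrary order.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}\label{intro}
\setcounter{subsection}{1}

In this paper we solve the isoperimetric problem for invariant
valuations with a positive Crofton measure on the quaternionic space
$\HH^n$. The same proof works in every Euclidean space with a compact
group transitive on the sphere. Our main results are Theorem
\ref{main} and its consequences, Theorem \ref{critical} and Corollary
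\ref{groups}.

We begin with the setting; a general reference is \cite{schneider}. A
function $\phi$ on compact convex subsets of $\RR^N$, $N\geq 2$, is a
{\itshape valuation} if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$
whenever $K\cup L$ is convex. For a compact group $G\subset O(N)$ one
writes $Val^G$ for the space of continuous valuations invariant under
$G$ and under translations. It has finite dimension when $G$ is
transitive on the unit sphere. The connected groups with this property
are
$$SO(n),\ U(n),\ SU(n),\ Sp(n),\ Sp(n)U(1),\ Sp(n)Sp(1),\ G_2,\ Spin(7),\ Spin(9).$$
Alesker \cite{alesker-jdg} described $Val^{U(n)}$, and in
\cite{alesker-det} he used the Moore determinant and pluripotential
theory to construct $Sp(n)Sp(1)$-invariant valuations. For the later
study of these spaces and their kinematic formulas see
\cite{bernig-fu}, \cite{bernig}, \cite{bernig-solanes},
\cite{kotrbaty-wannerer}.

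Let $P_E$ denote the orthogonal projection onto a real linear subspace
$E$ of dimension $k$, where $1\leq k\leq N-1$. The basic elements of
$Val^G$ are
\begin{equation}\label{quermass}
\phi_{G,E}(K):=\int_G \vol_k(P_{gE}K)\,dg ,
\end{equation}
where $dg$ is the Haar probability measure. For $G=SO(N)$ they are the
quermassintegrals, and it is classical that balls minimize them at
given volume. Karasev, Petrunin and Plakhov \cite{kpp} extended this
fact to compact sets. Milman and Yehudayoff \cite{milman-yehudayoff}
proved its affine invariant strengthening for convex bodies, which had
been conjectured by Lutwak.

For smaller groups the usual proofs break down. The functionals
(\ref{quermass}) are not invariant under the reflections used in
Steiner symmetrization, and they need not satisfy the
Aleksandrov-Fenchel inequality. Abardia and Wannerer
\cite{abardia-wannerer} obtained inequalities for certain unitarily
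invariant valuations of degree 2 and 3. Saroglou and Wannerer
\cite{saroglou-wannerer} listed as open the isoperimetric inequality
for averages over complex or quaternionic subspaces. These are special
orbits: in general the real subspaces of $\HH^n$ fall into continuous
families of $Sp(n)Sp(1)$-orbits.

We treat all groups and all orbits together, using only one property
of them. Let $\sigma_E$ be the uniform probability measure on the unit
sphere of $E$, and let $\sigma:=\sigma_{\RR^N}$.

\begin{definition}\label{balanced}
A Borel probability measure $\mu$ on the real Grassmannian
$Gr_k(\RR^N)$ is {\itshape balanced} if
$\int \sigma_E\,d\mu(E)=\sigma$.
\end{definition}

Let $r(A)$ be the radius of a ball having the same volume as $A$, in
the Euclidean space under consideration. Theorem \ref{main} says that
for every balanced $\mu$ and every convex body $K\subset\RR^N$
\begin{equation}\label{intro-main}
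\int r(P_EK)^{-N}\,d\mu(E)\leq r(K)^{-N},
\end{equation}
and it describes all cases of equality. The exponent $N$ cannot be
increased in this generality. From (\ref{intro-main}) we deduce that
balls minimize $\int\vol_k(P_EK)\,d\mu(E)$ at given volume {\itshape
if and only if} $\mu$ is balanced, and that they are then the only
minimizers (Theorem \ref{critical}). This applies to every valuation
(\ref{quermass}) with $G$ transitive on the sphere. We also extend the
isoperimetric inequality to compact sets (Theorem \ref{compact}) and
prove a stability estimate which is uniform in $\mu$ (Theorem
\ref{stability}).

The proof has two steps. The Fourier transform of the marginal of $K$
on $E$ is the restriction to $E$ of the Fourier transform of $1_K$.
Hence the $\mu$-average of the squared Sobolev norms of order
$(N-k)/2$ of these marginals depends only on the volume of $K$. It
remains to bound the volume of the support of a function from below in
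terms of such a norm, with the sharp constant. This is the
Saint-Venant inequality of order $(N-k)/2$. It is classical in order 1
\cite{polya}, and in order 2 it is due to Ashbaugh, Bucur, Laugesen
and Leylekian \cite{abll}. We prove it in every order for convex
domains, and in every integer order for all bounded open sets (Theorem
\ref{sv}). We are not aware of an earlier proof for orders above 2.
Symmetrization does not apply to such norms directly, so we first pass
to a Hardy inequality and then symmetrize its weight.

Several ingredients come from earlier work. For $k=1$ the inequality
(\ref{intro-main}) is the Blaschke-Santal\'o inequality for the
difference body, and our first step is the Fourier analytic argument
of Bianchi and Kelly \cite{bianchi-kelly}. Estimating projections by
energies is standard in geometric measure theory, see \cite{mattila}.
The idea of averaging one-dimensional Hardy inequalities over
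directions is due to Davies \cite{davies}. It was used for higher
orders by Owen \cite{owen} and for fractional orders by Loss and
Sloane \cite{loss-sloane}. The potential $L_P$ of Subsection
\ref{hardy} occurs, up to normalization, in the theory of the
logarithmic Laplacian \cite{chen-weth}.

We make no claim about monotone valuations without a positive Crofton
measure. Non-negativity of the valuation alone is not enough: the
quaternionic pseudovolume of \cite{alesker-det} is not minimized by
balls (Proposition \ref{pseudo}).

The paper is arranged as follows. Section \ref{back} collects the
known facts that we use. Section \ref{saint} is purely analytic and
proves the Saint-Venant inequality. In Section \ref{proj} we derive
the inequalities for projections. Section \ref{vals} applies them to
valuations, first in general and then on complex and quaternionic
spaces.

\section{Background.}\label{back}
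Here we fix notation and recall known results.

\subsection{Notation and balanced measures.}\label{notation}
A {\itshape convex body} is a compact convex set with non-empty
interior, and $h_K$ is its support function. We write $B$ for the unit
ball of $\RR^N$, $B(x,t)$ for the ball with center $x$ and radius $t$,
and $\kappa_k$ for the volume of the $k$-dimensional unit ball. The
volume of $A\subset\RR^k$ is also written $|A|$, so that
$|A|=\kappa_k\,r(A)^k$. For $P_EK$ these quantities are taken in $E$.
Throughout, $1\leq k\leq N-1$ whenever $k$ is the dimension of a
subspace of $\RR^N$.

We put $\hat u(\xi)=\int u(x)e^{-i(x,\xi)}dx$, and similarly for
measures. For $s\geq0$ and a real function $u\in L^2(\RR^k)$ let
$$\|u\|_s^2:=(2\pi)^{-k}\int_{\RR^k}|\hat u(\xi)|^2|\xi|^{2s}d\xi\in[0,\infty].$$

\begin{example}\label{ex-bal}
If a compact group $G\subset O(N)$ is transitive on the sphere, then
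every $G$-invariant probability measure $\mu$ on $Gr_k(\RR^N)$ is
balanced. Indeed $\int\sigma_E\,d\mu(E)$ is a $G$-invariant
probability measure on the sphere, and there is only one.
\end{example}

\subsection{Gegenbauer polynomials.}\label{gegen}
Let $s>0$ and $\lambda=s+\frac12$. The Gegenbauer polynomials
$C_j=C_j^{(\lambda)}$ are orthogonal on $[-1,1]$ with the weight
$(1-t^2)^s$, have the parity of $j$, and satisfy
\begin{equation}\label{g1}
\int_{-1}^1C_j(t)^2(1-t^2)^s\,dt=
\frac{\pi\,2^{1-2\lambda}\,\Gamma(j+2\lambda)}{j!\,(j+\lambda)\,\Gamma(\lambda)^2}.
\end{equation}
We need two formulas for Bessel functions (\cite{watson}, \S 3.32 and
\S 13.41). For $\xi>0$
\begin{equation}\label{g2}
\int_{-1}^1C_j(t)(1-t^2)^se^{-it\xi}\,dt=
(-i)^j\,\frac{\pi\,2^{1-\lambda}\,\Gamma(j+2\lambda)}{j!\,\Gamma(\lambda)}\,
\frac{J_{j+\lambda}(\xi)}{\xi^{\lambda}}.
\end{equation}
For $a>0$ and an integer $l\geq0$
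\begin{equation}\label{g3}
\int_0^\infty J_a(\xi)J_{a+2l}(\xi)\,\frac{d\xi}{\xi}=\frac{\delta_{l0}}{2a}.
\end{equation}

\subsection{Rearrangements and capacities.}\label{rearr}
For $A\subset\RR^k$ of finite measure let $A^*$ be the open ball of
the same measure centered at $0$. We use the following case of the
Riesz rearrangement inequality (\cite{lieb-loss}, Theorem 3.7): for
sets $A,P$ of finite measure and $t>0$
\begin{equation}\label{riesz}
\int_A|P\cap B(x,t)|\,dx\leq\int_{A^*}|P^*\cap B(x,t)|\,dx .
\end{equation}
We also use the equality case of the isodiametric inequality
\cite{schneider}: a convex body $P$ with $\diam P\leq2r(P)$ is a ball.

For $\gamma>0$ and a compactly supported probability measure $m$ on
$\RR^N$ put
$$I_\gamma(m):=\int\!\!\int_0^\infty|\hat m(t\theta)|^2\,t^{\gamma-1}\,dt\,d\sigma(\theta).$$
For compact $A$ let $I_\gamma(A)$ be the infimum of $I_\gamma(m)$ over
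probability measures on $A$. If $\gamma<N$, then $I_\gamma(m)$ is a
constant multiple of $\iint|x-y|^{-\gamma}dm\,dm$ \cite{landkof}. Thus
$1/I_\gamma(A)$ is a multiple of the Riesz capacity of $A$, which is
the Newtonian capacity when $\gamma=N-2$. The next two theorems are
used only in Subsection \ref{more}.

\begin{theorem}[\cite{watanabe}, \cite{betsakos}]\label{isocap}
If $A\subset\RR^N$ is compact and has positive volume, then
$I_{N-1}(A)\leq r(A)^{-(N-1)}I_{N-1}(B)$.
\end{theorem}

Let $\alpha(K):=\min_x|K\triangle B(x,r(K))|/|K|$ be the Fraenkel
asymmetry of $K$.

\begin{theorem}[\cite{dmm}]\label{quantcap}
For $N\geq3$ there is $c_N>0$ such that every convex body
$K\subset\RR^N$ satisfies
$$I_{N-2}(B)/I_{N-2}(K)\geq r(K)^{N-2}\,(1+c_N\,\alpha(K)^2).$$
\end{theorem}

\section{The Saint-Venant inequality of arbitrary order.}\label{saint}
In this section $k\geq1$ is arbitrary and $\sigma$ is the uniform
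probability measure on the unit sphere of $\RR^k$.

\subsection{Intervals.}\label{intervals}
The next lemma is known in substance. It expresses the fact that
Gegenbauer polynomials diagonalize the fractional Laplacian on an
interval, see \cite{dkk}. We include a proof.

\begin{lemma}\label{oned}
Let $s>0$, and let $u\in L^2(\RR)$ vanish outside a bounded interval
$(a,b)$. Then
$$\|u\|_s^2\geq\Gamma(2s+1)\int_a^b\frac{u(t)^2}{\big((t-a)(b-t)\big)^s}\,dt.$$
Equality holds if $u(t)=\big((t-a)(b-t)\big)^s$ on $(a,b)$.
\end{lemma}
{\bf Proof.} Both sides behave in the same way under translations and
dilations, so we take $(a,b)=(-1,1)$. Put $u_j:=(1-t^2)_+^s\,C_j(t)$.
These functions are orthogonal for the quadratic form on the right.
They are also orthogonal for $\|\cdot\|_s$. For indices of different
parity this is clear, and for indices of equal parity it follows from
(\ref{g2}) and (\ref{g3}), since $2s-2\lambda=-1$. The same formulas
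give
$$\|u_j\|_s^2=\frac1{\pi}
\left(\frac{\pi\,2^{1-\lambda}\,\Gamma(j+2\lambda)}{j!\,\Gamma(\lambda)}\right)^2
\frac1{2(j+\lambda)}
=\frac{\Gamma(j+2s+1)}{j!}\int_{-1}^1\frac{u_j^2}{(1-t^2)^s}\,dt,$$
where the last step uses (\ref{g1}). The factor $\Gamma(j+2s+1)/j!$
increases with $j$. This proves the inequality for $u=u_0g$ with $g$ a
polynomial, and the equality for $u_0=(1-t^2)^s_+$.

Now let $u\in C_c^\infty(-1,1)$. Then $u=u_0g$ with
$g\in C_c^\infty(-1,1)$. Fix an integer $l\geq s$, and choose
polynomials $g_i\to g$ in $C^l[-2,2]$. Choose
$\chi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. We have seen that
$u_0$ lies in the Sobolev space $H^s(\RR)$, and multiplication by a
function of class $C^l_c$ is bounded on $H^s(\RR)$ by a multiple of
its $C^l$-norm. Hence $u_0g_i=u_0\chi g_i\to u$ in $H^s(\RR)$. The
right hand sides converge too, so the inequality holds for $u$.

Finally let $u$ be arbitrary with $\|u\|_s<\infty$. For $0<\tau<1$
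convolve $u(t/\tau)$ with a smooth probability density supported in
$(\tau-1,1-\tau)$. The result lies in $C^\infty_c(-1,1)$, its squared
norm is at most $\tau^{1-2s}\|u\|_s^2$, and it tends to $u$ in $L^2$
as $\tau\to1$. Fatou's lemma completes the proof. \qed

\subsection{A Hardy inequality.}\label{hardy}
Let $P\subset\RR^k$ be a non-empty bounded open set. For $x\in P$ and
a unit vector $\theta$ let $\rho_x(\theta)$ be the smallest $t>0$ with
$x+t\theta\notin P$. Define for $x\in P$
\begin{equation}\label{defL}
L_P(x):=\int_0^\infty\left(\frac{|P\cap B(x,t)|}{\kappa_kt^k}
-1_{\{t<1\}}\right)\frac{dt}t-\frac1k .
\end{equation}
The integrand vanishes for small $t$, and $L_P$ is finite and
continuous on $P$.

\begin{lemma}\label{logpot}
For $x\in P$ one has
$$\int\log\rho_x(\theta)\,d\sigma(\theta)\leq L_P(x)\leq\log r(P).$$
The first inequality is an equality if $P$ is convex. If $P$ is the
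ball with center $0$ and radius $R$, then for all $\theta$
$$\rho_x(\theta)\rho_x(-\theta)=R^2-|x|^2=e^{2L_P(x)}.$$
\end{lemma}
{\bf Proof.} In polar coordinates around $x$ we find
$$\int\min\{1,(\rho_x(\theta)/t)^k\}\,d\sigma(\theta)
\leq\frac{|P\cap B(x,t)|}{\kappa_kt^k}\leq\min\{1,(r(P)/t)^k\},$$
with equality on the left for convex $P$. For every $\rho>0$
$$\int_0^\infty\big(\min\{1,(\rho/t)^k\}-1_{\{t<1\}}\big)\frac{dt}t=\log\rho+\frac1k.$$
This gives the first two assertions. For the ball,
$\rho_x(\theta)\rho_x(-\theta)=R^2-|x|^2$ by the intersecting chords
theorem. Averaging the logarithm over $\theta$ gives the last
equality. \qed

\begin{definition}\label{adm}
Let $s\geq 0$. A real function $u$ on $\RR^k$ is {\itshape
$s$-admissible} for $P$ in either of the following cases:

(a) $P$ is convex, $u\in L^2(\RR^k)$, and $u=0$ almost everywhere
outside $P$;

(b) $s$ is an integer and $u\in C_c^\infty(P)$.
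\end{definition}

Put $a_{k,s}:=\int|\theta_1|^{2s}d\sigma(\theta)$ and
$c_{k,s}:=\Gamma(2s+1)/a_{k,s}$.

\begin{proposition}\label{hardyprop}
Let $s>0$ and let $u$ be $s$-admissible for $P$. Then
$$\|u\|_s^2\geq c_{k,s}\int_Pu^2\,e^{-2sL_P}\,dx.$$
Equality holds if $P$ is the ball with center $0$ and radius $R$, and
$u=(R^2-|x|^2)_+^s$.
\end{proposition}
{\bf Proof.} For a unit vector $\theta$ and $y\in\theta^\perp$ put
$u_{\theta,y}(t):=u(y+t\theta)$. We have
$a_{k,s}|\xi|^{2s}=\int|(\xi,\theta)|^{2s}d\sigma(\theta)$. Hence
Plancherel's theorem in the variable $y$ gives
\begin{equation}\label{slice}
a_{k,s}\|u\|_s^2=\int\!\!\int_{\theta^\perp}\|u_{\theta,y}\|_s^2\,dy\,d\sigma(\theta).
\end{equation}
In case (a) the line $y+\RR\theta$ meets $P$ in at most one interval,
and we apply Lemma \ref{oned} on it. In case (b)
$\|u_{\theta,y}\|_s^2$ is the integral of the square of the $s$-th
derivative. It is therefore a sum over the components of the
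intersection of the line with $P$, and we apply Lemma \ref{oned} on
each component. The distances from a point $x$ to the ends of its
component are $\rho_x(\pm\theta)$. So in both cases
$$a_{k,s}\|u\|_s^2\geq\Gamma(2s+1)\int_Pu(x)^2
\int\big(\rho_x(\theta)\rho_x(-\theta)\big)^{-s}d\sigma(\theta)\,dx.$$
By Jensen's inequality and Lemma \ref{logpot} the inner integral is at
least
$$\exp\Big(-2s\int\log\rho_x\,d\sigma\Big)\geq e^{-2sL_P(x)}.$$

For the ball and $u=(R^2-|x|^2)^s_+$, the restriction of $u$ to every
chord is the extremal function of Lemma \ref{oned}. The product
$\rho_x(\theta)\rho_x(-\theta)$ does not depend on $\theta$. Thus all
steps are equalities. \qed

\subsection{Symmetrization of the weight.}\label{symm}
The function $L_P$ depends on $P$ only through the quantities
$|P\cap B(x,t)|$. This makes it accessible to (\ref{riesz}).

\begin{lemma}\label{weight}
Let $s>0$ and $R=r(P)$. Then
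$$\int_Pe^{2sL_P}\,dx\leq\int_{P^*}(R^2-|x|^2)^s\,dx.$$
If $P$ is convex and equality holds, then $P$ is a ball.
\end{lemma}
{\bf Proof.} Fix $\tau\in\RR$ and let $A:=\{x\in P:\,L_P(x)>\tau\}$.
Then $A^*\subset P^*$. The function $L_P$ is bounded on $A$, and
$L_{P^*}=\frac12\log(R^2-|x|^2)$ is integrable on $P^*$. The integrand
in (\ref{defL}) is non-positive for $t<1$, and for $t\geq1$ it lies
between $0$ and $R^kt^{-k}$. So we may change the order of
integration, and we obtain
\begin{equation}\label{diff}
\int_{A^*}L_{P^*}-\int_AL_P=\int_0^\infty\frac{D(t)}{\kappa_kt^{k+1}}\,dt,
\end{equation}
where $D(t)$ is the right hand side of (\ref{riesz}) minus its left
hand side. The function $D$ is continuous and non-negative.
Consequently
\begin{equation}\label{major}
\int_P(L_P-\tau)_+=\int_A(L_P-\tau)\leq\int_{A^*}(L_{P^*}-\tau)
\leq\int_{P^*}(L_{P^*}-\tau)_+ .
\end{equation}
For every real $L$ one has
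$e^{2sL}=4s^2\int_\RR(L-\tau)_+\,e^{2s\tau}d\tau$. Multiplying
(\ref{major}) by $4s^2e^{2s\tau}$ and integrating over $\tau$ proves
the inequality.

Suppose equality holds. Then for almost every $\tau$ the integral in
(\ref{diff}) vanishes, and in particular $D(2R)=0$. For $x\in A^*$ the
ball $B(x,2R)$ contains $P^*$. Hence $|P\cap B(x,2R)|=|P|$ for almost
all $x\in A$. Letting $\tau\to-\infty$ we get the same for almost all
$x\in P$. Since $P$ is open, $\diam P\leq2R$. A convex $P$ is then a
ball by the equality case of the isodiametric inequality. \qed

Put $T_{k,s}:=c_{k,s}^{-1}\int_{\RR^k}(1-|x|^2)_+^s\,dx$ for $s>0$,
and $T_{k,0}:=\kappa_k$.

\begin{theorem}\label{sv}
Let $s\geq0$, let $P\subset\RR^k$ be a non-empty bounded open set, and
let $u$ be $s$-admissible for $P$. Then
\begin{equation}\label{svineq}
\Big(\int u\,dx\Big)^2\leq T_{k,s}\,r(P)^{k+2s}\,\|u\|_s^2 .
\end{equation}
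Equality holds if $P$ is a ball, with center $x_0$ and radius $R$, and
$u$ is a multiple of $(R^2-|x-x_0|^2)^s$ on $P$. If $s>0$, $P$ is
convex and $u\neq0$, there are no other cases of equality.
\end{theorem}
{\bf Proof.} For $s=0$ this is the Cauchy-Schwarz inequality. For
$s>0$ the same inequality gives
$$\Big(\int u\Big)^2\leq\int_Pu^2e^{-2sL_P}\cdot\int_Pe^{2sL_P}.$$
By Proposition \ref{hardyprop} the first factor is at most
$\|u\|_s^2/c_{k,s}$. By Lemma \ref{weight} the second is at most
$c_{k,s}T_{k,s}\,r(P)^{k+2s}$. This proves (\ref{svineq}). For the
ball and the stated $u$ all three steps are equalities.

Conversely, let $P$ be convex and let $u\neq0$ give equality. Then $P$
is a ball by Lemma \ref{weight}. Equality in the Cauchy-Schwarz
inequality forces $u$ to be a multiple of $e^{2sL_P}$, which is
$(R^2-|x-x_0|^2)^s$ by Lemma \ref{logpot}. \qed

\begin{remark}
For integer $s$ the supremum of $(\int u)^2/\|u\|_s^2$ over
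$C_c^\infty(P)$ is the torsional rigidity of $P$ for the operator
$(-\Delta)^s$ with Dirichlet conditions. Thus the ball maximizes it
among bounded open sets of given volume.
\end{remark}

\section{Projections.}\label{proj}

\subsection{An estimate for a single subspace.}\label{single}
We define three probability measures on $B$. Let $m_N$ be the
normalized Lebesgue measure, let $m_{N-1}$ have density proportional
to $(1-|x|^2)^{-1/2}$, and let $m_{N-2}:=\sigma$. Let
$\gamma\in\{N,N-1,N-2\}$ and $\gamma\geq k$. Integration along the
fibers shows that the image of $m_\gamma$ under $P_E$, $\dim E=k$, has
density proportional to
\begin{equation}\label{marg}
(1-|p|^2)^{(\gamma-k)/2}\quad\mbox{on } B\cap E.
\end{equation}

\begin{proposition}\label{pointwise}
Let $\gamma\in\{N,N-1,N-2\}$, $\gamma\geq k$. Let $A\subset\RR^N$ be
compact, and assume that $A$ is convex or that $\gamma-k$ is even.
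Then for every probability measure $m$ on $A$ and every
$E\in Gr_k(\RR^N)$
\begin{equation}\label{pw}
r(P_EA)^{-\gamma}\leq\frac1{I_\gamma(m_\gamma)}
\int\!\!\int_0^\infty|\hat m(t\theta)|^2\,t^{\gamma-1}\,dt\,d\sigma_E(\theta).
\end{equation}
Consequently, for every balanced measure $\mu$
\begin{equation}\label{avg}
\int r(P_EA)^{-\gamma}\,d\mu(E)\leq\frac{I_\gamma(m)}{I_\gamma(m_\gamma)} .
\end{equation}
\end{proposition}
{\bf Proof.} Put $s:=(\gamma-k)/2$. The Fourier transform of the image
of $m$ under $P_E$ is $\hat m|_E$. Let $u$ be the convolution of this
image with a smooth probability density on $E$ supported in the open
ball of radius $\eps$. Let $P$ be the open $\eps$-neighborhood of
$P_EA$ in $E$. Then $u$ is $s$-admissible for $P$, $\int u=1$, and
$|\hat u|\leq|\hat m|$ on $E$. Since $k+2s=\gamma$, Theorem \ref{sv}
and polar coordinates in $E$ give
$$r(P)^{-\gamma}\leq C\int\!\!\int_0^\infty|\hat m(t\theta)|^2\,t^{\gamma-1}\,dt\,d\sigma_E(\theta),
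\qquad C:=(2\pi)^{-k}k\kappa_k\,T_{k,s}.$$
As $\eps\to0$ we have $r(P)\to r(P_EA)$.

It remains to identify $C$. By (\ref{marg}), the density of the image
of $m_\gamma$ gives equality in (\ref{svineq}) for the unit ball of
$E$. Since $\hat m_\gamma$ is radial, this equality reads
$1=C\,I_\gamma(m_\gamma)$. So (\ref{pw}) holds.

The function $E\mapsto r(P_EA)$ is upper semi-continuous, hence Borel.
Integrating (\ref{pw}) against $\mu$ and using Definition
\ref{balanced} we get (\ref{avg}). \qed

\subsection{Convex bodies.}\label{bodies}

\begin{theorem}\label{main}
Let $1\leq k\leq N-1$ and let $\mu$ be a balanced measure on
$Gr_k(\RR^N)$. Then for every convex body $K\subset\RR^N$
\begin{equation}\label{mainineq}
\int r(P_EK)^{-N}\,d\mu(E)\leq r(K)^{-N}.
\end{equation}
Equality holds if and only if $K$ is an ellipsoid and $P_EK$ is a ball
for $\mu$-almost every $E$.
\end{theorem}
{\bf Proof.} Let $m$ be the normalized Lebesgue measure on $K$. By
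Plancherel's theorem $I_N(m)$ is a dimensional constant times $1/|K|$.
Hence
\begin{equation}\label{planch}
I_N(m)/I_N(m_N)=r(K)^{-N},
\end{equation}
and (\ref{mainineq}) is the case $\gamma=N$ of (\ref{avg}).

Equality holds if and only if (\ref{pw}) is an equality for
$\mu$-almost every $E$. Let $u_E$ be the density of the image of $m$
under $P_E$. It is bounded and vanishes outside $P_EK$. The inequality
(\ref{pw}) for this $m$ is exactly (\ref{svineq}) for $u_E$ and the
interior of $P_EK$, with $s=(N-k)/2>0$. By Theorem \ref{sv} it is an
equality if and only if

\medskip
$(*)$ $P_EK$ is a ball, with some center $p_E$ and radius $R_E$, and
$u_E$ is a multiple of $(R_E^2-|p-p_E|^2)_+^{(N-k)/2}$.
\medskip

If $K$ is an ellipsoid and $P_EK$ is a ball, then $(*)$ holds, because
$K$ is an affine image of $B$.

Conversely, assume $(*)$ for $\mu$-almost every $E$. Let $z$ be the
mean and $\Sigma$ the covariance matrix of $m$. For such $E$ the
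function $u_E$ is also the marginal density of the uniform measure on
the $N$-dimensional ball with center $p_E$ and radius $R_E$. Comparing
first and second moments we find, for every unit vector $\theta\in E$,
$$(z,\theta)=(p_E,\theta),\qquad(\Sigma\theta,\theta)=\frac{R_E^2}{N+2}.$$
On the other hand $h_K(\theta)=(p_E,\theta)+R_E$. Therefore
$$h_K(\theta)=(z,\theta)+\sqrt{(N+2)(\Sigma\theta,\theta)}$$
on the unit sphere of $\mu$-almost every $E$. Since $\mu$ is balanced,
this holds for $\sigma$-almost every $\theta$, and by continuity for
all $\theta$. Thus $K$ is an ellipsoid. \qed

\subsection{Compact sets and stability.}\label{more}
For a probability measure $\mu$ on $Gr_k(\RR^N)$ and a compact set $A$
define
$$\phi_\mu(A):=\int\vol_k(P_EA)\,d\mu(E).$$
By Jensen's inequality, for every $\gamma>0$
\begin{equation}\label{jensen}
\phi_\mu(A)\geq\kappa_k\Big(\int r(P_EA)^{-\gamma}\,d\mu(E)\Big)^{-k/\gamma}.
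\end{equation}

\begin{theorem}\label{compact}
Let $\mu$ be balanced and let $A\subset\RR^N$ be compact with positive
volume. Put $\gamma=N$ if $N-k$ is even and $\gamma=N-1$ if $N-k$ is
odd. Then
$$\int r(P_EA)^{-\gamma}\,d\mu(E)\leq r(A)^{-\gamma},
\qquad\phi_\mu(A)\geq\kappa_k\,r(A)^k .$$
\end{theorem}
{\bf Proof.} The number $\gamma-k$ is even and non-negative, so
(\ref{avg}) applies. If $\gamma=N$, take for $m$ the normalized
Lebesgue measure on $A$ and use (\ref{planch}), which does not require
convexity. If $\gamma=N-1$, take the infimum over $m$. Since
$I_\gamma(m_\gamma)\geq I_\gamma(B)$, Theorem \ref{isocap} gives the
first inequality. The second follows from (\ref{jensen}). \qed

\begin{theorem}\label{stability}
Let $1\leq k\leq N-2$. There is $c>0$, depending only on $N$, such
that for every balanced $\mu$ and every convex body $K$
$$\phi_\mu(K)\geq\kappa_k\,r(K)^k\,\big(1+c\,\alpha(K)^2\big).$$
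\end{theorem}
{\bf Proof.} Take $\gamma=N-2$ in (\ref{avg}) and pass to the infimum
over $m$. Together with (\ref{jensen}) and Theorem \ref{quantcap} this
gives
$$\phi_\mu(K)\geq\kappa_k\left(\frac{I_{N-2}(B)}{I_{N-2}(K)}\right)^{k/(N-2)}
\geq\kappa_k\,r(K)^k\big(1+c_N\alpha(K)^2\big)^{k/(N-2)}.$$
Since $k\geq1$ and $\alpha(K)\leq2$, the theorem follows. \qed

\section{Valuations and the isoperimetric problem.}\label{vals}

\subsection{Valuations with a positive Crofton measure.}\label{crofton}
On compact convex sets $\phi_\mu$ is a continuous translation
invariant valuation of degree $k$, and $\mu$ is called a {\itshape
Crofton measure} of it. The next theorem determines which of these
valuations are minimized by balls.

\begin{theorem}\label{critical}
For a probability measure $\mu$ on $Gr_k(\RR^N)$ the following
conditions are equivalent.

(i) $\phi_\mu(K)\geq\kappa_k\,r(K)^k$ for all convex bodies $K$.

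(ii) The ball is a critical point of $\phi_\mu(K)/r(K)^k$ under smooth
perturbations of the support function.

(iii) The measure $\mu$ is balanced.

\noindent In this case equality in (i) holds only for balls.
\end{theorem}
{\bf Proof.} Balls give equality in (i), so (i) implies (ii).

Let $f$ be a smooth function on the sphere. For small $|t|$ the
function $1+tf$ is the support function of a convex body $K_t$, and
its restriction to $E$ is the support function of $P_EK_t$. Therefore
$$\frac d{dt}\Big|_{t=0}\log\frac{\phi_\mu(K_t)}{r(K_t)^k}
=k\int\!\!\int f\,d\sigma_E\,d\mu(E)-k\int f\,d\sigma .$$
So (ii) is equivalent to (iii).

Assume (iii). Then (i) follows from Theorem \ref{main} and
(\ref{jensen}) with $\gamma=N$. Suppose equality holds in (i). By
Theorem \ref{main}, $P_EK$ is a ball for $\mu$-almost every $E$. By
equality in Jensen's inequality its radius is $r(K)$. Since $\mu$ is
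balanced, $K$ has width $2r(K)$ in almost every direction. Hence
$\diam K=2r(K)$, and $K$ is a ball. \qed

\begin{corollary}\label{groups}
Let $G\subset O(N)$ be a compact group transitive on the unit sphere.
Let $E\subset\RR^N$ be any real subspace of dimension $k$,
$1\leq k\leq N-1$. Then for every compact set $K$
$$\int_G\vol_k(P_{gE}K)\,dg\geq\kappa_k\left(\frac{\vol_N(K)}{\kappa_N}\right)^{k/N}.$$
For a convex body $K$ equality holds if and only if $K$ is a ball.
\end{corollary}
{\bf Proof.} The distribution of $gE$ is balanced by Example
\ref{ex-bal}. Apply Theorems \ref{compact} and \ref{critical}. \qed

\begin{remark}
Every element of $Val^G$ is smooth and even (see \cite{bernig},
Section 2). Hence each homogeneous element of degree $k$ has a signed
Crofton measure (see \cite{bernig-fu}, Section 2), which can be
averaged over $G$. Thus the valuations of Corollary \ref{groups},
together with the Euler characteristic and the volume, span $Val^G$,
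just as the quermassintegrals do for $G=SO(N)$.
\end{remark}

The corollary also gives a lower bound for the additive kinematic
integral.

\begin{corollary}\label{kinematic}
Let $G$ be as above. For every convex body $K$ and every zonoid $Z$
$$\int_G\vol_N(gK+Z)\,dg\geq\vol_N\big(r(K)B+Z\big).$$
\end{corollary}
{\bf Proof.} By continuity we may assume $Z=\sum_i[0,z_i]$ is a finite
sum of segments. Then (see \cite{schneider}, Section 5.3)
$$\vol_N(gK+Z)=\sum_Jv_J\,\vol_{N-|J|}\big(P_{E_J}(gK)\big).$$
Here $J$ runs over the sets of indices for which the $z_i$, $i\in J$,
are linearly independent, $v_J$ is the volume of the parallelepiped
they span, and $E_J$ is their orthogonal complement. The terms with
$|J|=0$ or $|J|=N$ do not change if $K$ is replaced by $r(K)B$. To the
other terms we apply Corollary \ref{groups}. \qed

\subsection{Complex and quaternionic spaces.}\label{quat}
Let $\FF$ be $\CC$ or $\HH$, let $\beta=\dim_\RR\FF$, and let
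$N=\beta n$ with $n\geq2$. Corollary \ref{groups} applies to $U(n)$
and $SU(n)$ on $\CC^n$, and to $Sp(n)$, $Sp(n)U(1)$ and $Sp(n)Sp(1)$
on $\HH^n$, with an arbitrary real subspace $E$. Taking for $E$ an
$\FF$-subspace we obtain the isoperimetric inequalities asked for in
\cite{saroglou-wannerer}. For $\FF$-lines Theorem \ref{main} gives an
affine inequality.

\begin{corollary}\label{lines}
Let $dE$ be the invariant probability measure on the space of
$\FF$-lines in $\FF^n$. For every convex body $K\subset\FF^n$
$$\int\vol_\beta(P_EK)^{-n}\,dE\leq\frac{\kappa_N}{\kappa_\beta^{\,n}}\,\vol_N(K)^{-1}.$$
Equality holds if and only if $K$ is the image of $B$ under an
$\FF$-affine map.
\end{corollary}
{\bf Proof.} The inequality is (\ref{mainineq}) with $k=\beta$.
Equality means that $K$ is an ellipsoid whose projections onto all
$\FF$-lines are balls. If we center $K$ at $0$, this says that the
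quadratic form $h_K^2$ is invariant under multiplication by unit
scalars. Equivalently $h_K(q)=|Cq|$ with a positive definite hermitian
(or hyperhermitian) matrix $C$, that is, $K=C(B)$. \qed

This is the case of lines in the conjecture of
\cite{saroglou-wannerer} on complex and quaternionic affine
quermassintegrals, which was proved there for unit balls of
$\FF$-norms. For $\FF$-subspaces of higher dimension the conjecture
has a larger exponent than (\ref{mainineq}), and we do not prove it
here.

The equality cases also show that the exponent in Theorem \ref{main}
is optimal. If $K=C(B)$ is not a ball, then $r(P_EK)$ is not constant.
So (\ref{mainineq}) fails for $\FF$-lines when $N$ is replaced on both
sides by a larger number.

Finally we consider the quaternionic pseudovolume of
\cite{alesker-det},
$$Q(K)=\frac1{\kappa_{3n}}\int_B\det\Big(\frac{\partial^2h_K}{\partial\bar q_i\partial q_j}\Big)\,d\vol ,$$
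where $\det$ is the Moore determinant. It is a non-negative continuous
valuation on $\HH^n$ of degree $n$, invariant under translations and
under $Sp(n)Sp(1)$. It shows that Corollary \ref{groups} does not
extend to all non-negative invariant valuations.

\begin{proposition}\label{pseudo}
Let $K=C(B)$, where $C$ is a positive definite hyperhermitian matrix
which is not scalar. Then $Q(K)<r(K)^n\,Q(B)$.
\end{proposition}
{\bf Proof.} The Moore determinant of the quaternionic Hessian of
$|q|$ equals $c|q|^{-n}$ with $c>0$. We have $h_K(q)=|Cq|$. By the
transformation rules in \cite{alesker-det}, Subsections 1.2 and 1.3,
the corresponding determinant for $h_K$ is $c\det(C^2)\,h_K^{-n}$, and
$\det(C^2)^2=|K|/|B|=r(K)^{4n}$. The measure defining $Q$ is
homogeneous of degree $3n$, so it has no mass at $0$. Since $h_K$ is
not constant on the sphere,
$$\frac{Q(K)}{Q(B)}=r(K)^{2n}\int h_K^{-n}\,d\sigma
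<r(K)^{2n}\Big(\int h_K^{-4n}\,d\sigma\Big)^{1/4}.$$
The last integral is $|C^{-1}(B)|/|B|=r(K)^{-4n}$. Hence the right
hand side equals $r(K)^n$. \qed

\end{document}
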